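\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title[The trapping reaction with mobile traps]{The trapping reaction with mobile traps in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian particle moves among a Poisson cloud of Brownian traps of density $\rho$. In dimension $d\geq3$ its survival probability decays exponentially, at a rate for which only non-matching bounds were available. We prove that Smoluchowski's formula gives this rate to leading order as $\rho\to0$. In dimension three we also find the next term, of order $\rho^2\log\rho$, with an explicit coefficient that depends on the traps only through their scattering length and diffusivity. For hard spheres we show that the rate exceeds that of an immobile particle at every density, by an amount of exact order $\rho^{2/3}$ as $\rho\to\infty$. The same results hold for the ground state energy of an impurity in an ideal Bose gas in the thermodynamic limit.
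\end{abstract}
\maketitle

\section{Introduction}
In the \emph{trapping reaction}, a diffusing particle is destroyed by traps which diffuse as well. This basic model of chemical kinetics describes the fate of the minority species in the reaction $A+B\to\emptyset$ \cite{BL}. In dimensions one and two, the leading asymptotics of the survival probability are known, and they do not involve the diffusivity of the particle \cite{BB1,BB2,DGRS}. In dimension three and higher the decay is exponential, and the determination of its rate was left open in those works. We find the behavior of the rate at low and at high density, and we show that for hard spheres the motion of the particle changes it at every density.

We define the model in Section~\ref{sec:setting} and discuss earlier work in Section~\ref{sec:related}. Section~\ref{sec:ground} relates the rate to a ground state energy, and Section~\ref{sec:quasimode} describes the test function on which our computation rests. The main theorems are in Section~\ref{sec:results}.

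\subsection{Setting}\label{sec:setting}
Fix $d\geq3$ and two diffusivities $\kappa,D>0$, and set
\[
 \sigma=\kappa+D,\qquad \mu=\frac{\kappa}{\kappa+D},\qquad c_d=(d-2)|\mathbb S^{d-1}|.
\]
Let $B$ be the open unit ball of $\R^d$. Let $W\colon\R^d\to[0,\infty]$ be lower semicontinuous, zero outside $B$, and not identically zero. The choice $W=\infty\cdot\one_B$ is called the case of \emph{hard spheres}.

The particle is a Brownian motion $X$ with generator $\kappa\Delta$, started at $0$. The traps start from a Poisson process of intensity $\rho\,\dd y$ and follow independent Brownian motions with generator $D\Delta$. A trap located at $z$ kills the particle at rate $W(z-X_t)$.

Let $Y$ be a Brownian motion with generator $D\Delta$, started at $0$ and independent of $X$. We write $\Q$ for integration with respect to $\dd y$ and to the law of $Y$, the path $X$ being fixed, and we define
\[
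 Z_t=y+Y_t-X_t,\qquad A_t=\int_0^tW(Z_s)\,\dd s,\qquad V_t=\Q\bigl[1-\e^{-A_t}\bigr].
\]
We call $V_t$ the \emph{absorbed mass}. For hard spheres it is the volume of the Wiener sausage of $X-Y$, averaged over $Y$. The Laplace functional of the Poisson process shows that the survival probability is
\[
 S(t)=\E\,\e^{-\rho V_t},
\]
where $\E$ is the expectation over $X$. The object of this paper is the decay rate
\begin{equation}\label{eq:lambda}
 \lambda(\rho)=-\lim_{t\to\infty}\frac1t\log S(t).
\end{equation}
It is to be compared with $k\rho$, where $k$ is Smoluchowski's rate constant \cite{Smol}:
\begin{equation}\label{eq:k}
 k=\inf_{h\in\dot H^1(\R^d)}\int_{\R^d}\sigma|\nabla h|^2+W(1-h)^2\ \in(0,\sigma c_d].
\end{equation}
Hard spheres have $k=\sigma c_d$. When $d=3$ we write $k=4\pi\sigma a$, which defines the scattering length $a\in(0,1]$.

Unless indicated otherwise, $c$ and $C$ are positive constants depending only on $d$, $\kappa$ and $D$, and the same holds for the constants implicit in $\mathrm O(\cdot)$. In particular they do not depend on $W$. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm over $X$.

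\subsection{Related works}\label{sec:related}
Bramson and Lebowitz \cite{BL} found the order of decay of the minority species on the lattice. Bray and Blythe \cite{BB1,BB2} identified the constants in the trapping reaction for $d\leq2$. They bounded $S(t)$ from below by confining the particle to a ball kept free of traps, and from above by the survival probability of an immobile particle. The second bound is known as the Pascal principle, and is proved in \cite{MOBC,DGRS,PS}. Rigorous treatments of the asymptotics are given in \cite{DGRS} on the lattice, where the existence of the rate is also shown, and in \cite{PSSS} in the continuum.

As stressed in \cite{BB2}, the two bounds do not match when $d>2$. For hard spheres, the Pascal principle and Jensen's inequality give
\begin{equation}\label{eq:old}
 Dc_d\,\rho\leq\lambda(\rho)\leq(\kappa+D)c_d\,\rho .
\end{equation}
Szabo, Zwanzig and Agmon \cite{SZA} obtained Smoluchowski's theory as the first term of a density expansion at fixed time. Such an expansion does not determine \eqref{eq:lambda}. Indeed, for immobile traps its first term still predicts exponential decay, whereas the true rate is zero \cite{DV}. We know of no earlier proof that $\lambda(\rho)\sim k\rho$ as $\rho\to0$, or that the first inequality in \eqref{eq:old} is strict.

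A second line of work concerns the Bose polaron, that is, an impurity in a Bose gas. Logarithmic corrections to its energy were predicted in \cite{GSRD,CLB}, and Lampart \cite{Lampart} established a logarithmic divergence in the effective Bogoliubov--Fr\"ohlich model. Lampart and Triay \cite{LT1,LT2} derived a logarithmic term from the many-body Hamiltonian. The function of the mass ratio that appears in Theorem~\ref{thm:low} below was found by them. They consider interacting bosons and square integrable potentials in the Gross--Pitaevskii regime, where the size of the box is tied to the density. Our bosons do not interact with each other, but we take the thermodynamic limit first and allow hard cores.

\subsection{The ground state approach to survival}\label{sec:ground}
Let $\T_L=(\R/L\mathbb Z)^d$. Define $E(N,L)$ as the infimum of
\begin{equation}\label{eq:form}
 \int_{\T_L^{N+1}}\kappa|\nabla_x\Phi|^2+\sum_{i=1}^N\Bigl(D|\nabla_{y_i}\Phi|^2+W(y_i-x)\Phi^2\Bigr)
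\end{equation}
over functions $\Phi(x,y_1,\dots,y_N)$ in $H^1$ with unit $L^2$ norm. Requiring symmetry in the $y_i$ does not change the infimum. Thus $E(N,L)$ is the ground state energy of an impurity of mass $1/(2\kappa)$ among $N$ free bosons of mass $1/(2D)$.

\begin{thm}\label{thm:identity}
For every $\rho>0$ the limit \eqref{eq:lambda} exists, and $E(N,L)\to\lambda(\rho)$ as $L\to\infty$ with $N/L^d\to\rho$.
\end{thm}

The proof also shows that the rate can be read off from a finite time interval.

\begin{prop}\label{prop:finite}
For every integer $T\geq1$ there is a functional $R_T\geq0$ of $X$, which depends neither on $W$ nor on $\rho$, such that $\|R_T\|_p\leq Cp\sqrt T$ for all $p\geq1$ and
\[
 -\frac1T\log\E\,\e^{-\rho(V_T-R_T)}\leq\lambda(\rho)\leq-\frac1T\log\E\,\e^{-\rho V_T}.
\]
\end{prop}

Both statements are proved in Appendix~\ref{app:ground}.

\subsection{A quasi-mode to compute the absorbed mass}\label{sec:quasimode}
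The density of traps around a given path $X$ solves a heat equation with a moving hole, and has no explicit expression. We test it against the quasi-mode $1-h(\cdot-X_t)$, where $h$ is the minimizer in \eqref{eq:k}. This yields the exact identity
\[
 V_t=kt+\psi_t+\int_0^tF_s\cdot\dd X_s .
\]
Here $\psi_t$ is of order $\sqrt t$, and $F_s$ can be viewed as the force exerted on the particle by the region it has depleted.

Both $\psi$ and $F$ are integrals of explicit kernels against the absorption measure. This measure is positive and its mass is $V$, so that supremum bounds on the kernels suffice to control them. Carillo, Leli\`evre, Normand, Stoltz and Vaes \cite{CLNSV} use this technique for the narrow escape problem: they test against a quasi-mode built from the fundamental solution, and bound the error through the sign and the mass of the flux. We need a time-dependent version of it.

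In dimension three, every dyadic time scale in the past contributes the same amount to the variance of $F_s$. The variance of $V_T$ is then of order $T\log T$, as for the classical Wiener sausage \cite{LeGall}. Applying Proposition~\ref{prop:finite} with $T$ slightly smaller than $\rho^{-2}$ turns this variance into a correction of order $\rho^2\log\rho$.

\subsection{Our contribution and outline of the paper}\label{sec:results}
We begin with the dilute regime.

\begin{thm}\label{thm:low}
If $d=3$, then as $\rho\to0$,
\[
 \lambda(\rho)=4\pi\sigma a\,\rho-32\pi\sigma\Bigl(\frac{\arcsin\mu}{\mu}-\sqrt{1-\mu^2}\Bigr)a^4\rho^2\log\frac1\rho+\mathrm O\Bigl(\rho^2\sqrt{\log\tfrac1\rho}\Bigr).
\]
If $d\geq4$, then $k\rho-C\rho^2\leq\lambda(\rho)\leq k\rho$ for all $\rho>0$.
\end{thm}

The next theorem holds at all densities. Its main point is the lower bound, since the upper bound follows from the confinement strategy of \cite{BB2}.

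\begin{thm}\label{thm:high}
For hard spheres in dimension $d\geq3$ and for every $\rho>0$,
\[
 c\min\{\rho,\rho^{2/3}\}\leq\lambda(\rho)-Dc_d\,\rho\leq C\min\{\rho,\rho^{2/3}\}.
\]
\end{thm}

\begin{rema}
By H\"older's inequality $\lambda$ is concave, so the effective rate constant $\lambda(\rho)/\rho$ is non-increasing. For hard spheres it therefore goes monotonically from $(\kappa+D)c_d$ at $\rho=0$ to $Dc_d$ at $\rho=\infty$. Each bound in \eqref{eq:old} is sharp in one of these limits. In dimension three, both are strict at every density.
\end{rema}

\begin{rema}
We do not obtain a closed formula for $\lambda$ at intermediate densities, nor the constant in front of $\rho^{2/3}$. We expect the remainder for $d=3$ in Theorem~\ref{thm:low} to be $\mathrm O(\rho^2)$, but we do not prove this.
\end{rema}

Section~\ref{sec:decomp} establishes the decomposition of $V_t$ and analyzes the force $F$. Theorems~\ref{thm:low} and~\ref{thm:high} are deduced in Section~\ref{sec:proofs}. Appendix~\ref{app:apriori} collects a priori bounds for a single trap, and Appendix~\ref{app:ground} contains the proofs of Theorem~\ref{thm:identity} and Proposition~\ref{prop:finite}.

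\section{Decomposition of the absorbed mass}\label{sec:decomp}
Throughout this section we assume that $W\in C_c^\infty(B)$. Since the constants do not depend on $W$, the general case will follow by approximation (Lemma~\ref{lem:approx}).

Set $\Gamma(x)=|x|^{2-d}$ and $P_t=\e^{t\Delta}$. By scaling,
\begin{equation}\label{eq:heat}
 \sup_{\R^d}|\nabla^jP_t\Gamma|\leq Ct^{-(d-2+j)/2},\qquad 0\leq j\leq3 .
\end{equation}
The minimizer $h$ in \eqref{eq:k} is smooth and takes values in $[0,1]$. Its Euler--Lagrange equation gives
\begin{equation}\label{eq:h}
 -\sigma\Delta h=\nu:=W(1-h)\geq0,\qquad\int\nu=k,\qquad h=\frac{1}{\sigma c_d}\,\Gamma*\nu .
\end{equation}
For a closed interval $I$ of length at most one, let
\[
 \xi(I)=\Q\bigl(Z\text{ visits }\overline B\text{ during }I\bigr).
\]
The properties of these variables that we use are listed in Lemma~\ref{lem:xi}.

\subsection{The martingale identity}
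Define
\[
 \psi_t=\Q\bigl[(1-\e^{-A_t})h(Z_t)\bigr],\qquad F_t=\Q\bigl[(1-\e^{-A_t})\nabla h(Z_t)\bigr],\qquad M_t=\int_0^tF_s\cdot\dd X_s .
\]

\begin{lem}\label{lem:identity}
Almost surely, $V_t=kt+\psi_t+M_t$.
\end{lem}
\begin{proof}
The process $Z$ has generator $\sigma\Delta$. By It\^o's formula and \eqref{eq:h}, the drift of $(1-\e^{-A})h(Z)$ is
\[
 \e^{-A}Wh-(1-\e^{-A})W(1-h)=\e^{-A}W-\nu ,
\]
with all functions evaluated at $Z$. Hence
\begin{multline*}
 (1-\e^{-A_t})h(Z_t)=1-\e^{-A_t}-\int_0^t\nu(Z_s)\,\dd s\\
 +\int_0^t(1-\e^{-A_s})\nabla h(Z_s)\cdot(\dd Y_s-\dd X_s).
\end{multline*}
We take the conditional expectation given $X$, which removes the integral against $\dd Y$, and then integrate in $y$. The stochastic Fubini theorem applies: the integrand is bounded and vanishes unless $\sup_{s\leq t}|Y_s-X_s|\geq|y|-1$, so its $L^2$ norm is integrable in $y$. Finally $\Q[\nu(Z_s)]=k$, because $Z_s$ is distributed under $\Q$ according to Lebesgue measure.
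\end{proof}

\subsection{A priori bounds on the corrector and the force}
Fix $s\geq0$. We record the past of the particle and of the absorption through
\[
 \beta_u=X_{s-u}-X_s,\qquad m([0,u])=V_s-V_{s-u},\qquad 0\leq u\leq s .
\]
Thus $\beta$ is a Brownian motion with generator $\kappa\Delta$, and $m$ is a positive measure. We also set $g_u=\nabla P_{Du}\Gamma$.

\begin{lem}\label{lem:apriori}
For $p\geq2$, one has $\|\psi_s\|_p\leq C\sqrt{p(1+s)}$ and
\[
 \|F_s\|_p\leq\begin{cases}C\bigl(\log(2+s)+\sqrt p\bigr)&\text{if }d=3,\\ C\sqrt p&\text{if }d\geq4.\end{cases}
\]
Moreover, if $d=3$ and $s\geq1$,
\begin{equation}\label{eq:Fm}
 \Bigl\|F_s-a\int_1^sg_u(\beta_u)\,m(\dd u)\Bigr\|_p\leq C\sqrt p .
\end{equation}
\end{lem}
\begin{proof}
Extend $\Q$ by an independent standard exponential variable, and let $\tau$ be the time at which $A$ reaches it. Then $Z_\tau\in\overline B$, and
\[
 V_s=\Q(\tau\leq s),\qquad\psi_s=\Q[h(Z_s);\tau\leq s],\qquad F_s=\Q[\nabla h(Z_s);\tau\leq s].
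\]
For integers $0\leq n\leq s$, let $I_n=[s-n-1,s-n]\cap[0,\infty)$. Then $\Q(\tau\in I_n)\leq\xi(I_n)$.

The event $\{\tau\in I_0\}$ contributes at most $\xi(I_0)$ to $\psi_s$. By \eqref{eq:h}, we have $\int_{|z|\leq2}|\nabla h|\leq C$ and $|\nabla h(z)|\leq C$ for $|z|\geq2$. Since $Z_s$ has Lebesgue distribution, this event contributes at most $C+C\xi(I_0)\leq C\xi(I_0)$ to $|F_s|$.

On $\{\tau=s-u\}$ with $u\geq1$, the strong Markov property of $Y$ allows us to replace $h(Z_s)$ and $\nabla h(Z_s)$ by $P_{Du}h$ and $\nabla P_{Du}h$, evaluated at $Z_\tau+\beta_u$. By \eqref{eq:heat} and \eqref{eq:h},
\[
 \psi_s\leq C\sum_{n\leq s}(1+n)^{-1/2}\xi(I_n),\qquad|F_s|\leq C\sum_{n\leq s}(1+n)^{-(d-1)/2}\xi(I_n).
\]
When $d=3$, the function $h$ is the convolution of $\Gamma$ with a positive measure of mass $a$ carried by $B$. Since $|Z_\tau|\leq1$, this gives
\[
 \bigl|\nabla P_{Du}h(Z_\tau+\beta_u)-a\,g_u(\beta_u)\bigr|\leq Cu^{-3/2}.
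\]
The difference in \eqref{eq:Fm} is therefore at most $C\sum_n(1+n)^{-3/2}\xi(I_n)$. All three claims now follow from \eqref{eq:sum}.
\end{proof}

The next lemma says that $m$ is close to $k$ times Lebesgue measure, uniformly over time intervals.

\begin{lem}\label{lem:increment}
If $d=3$, $0\leq r\leq t$ and $p\geq2$, then
\[
 \|V_t-V_r-k(t-r)\|_p\leq Cp\,(1+t-r)^{2/3}.
\]
\end{lem}
\begin{proof}
Let $\ell=t-r$. We have $V_t-V_r=V'-V''$, where
\[
 V'=\Q\bigl[1-\e^{-(A_t-A_r)}\bigr],\qquad V''=\Q\bigl[(1-\e^{-A_r})(1-\e^{-(A_t-A_r)})\bigr].
\]
The variable $V'$ has the law of $V_\ell$. The Burkholder--Davis--Gundy inequality holds with a constant of order $\sqrt p$ \cite{CK}. Together with Lemmas~\ref{lem:identity} and~\ref{lem:apriori}, it gives
\[
 \|V'-k\ell\|_p\leq\|\psi_\ell\|_p+C\sqrt{p\ell}\,\sup_{s\leq\ell}\|F_s\|_p\leq Cp\sqrt{1+\ell}\,\log(2+\ell).
\]
To bound $V''$, cover $[0,r]$ and $[r,t]$ by intervals of length at most one, starting from $r$, and apply \eqref{eq:overlap} to each pair. We obtain
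\[
 \|V''\|_p\leq Cp\sum_{n\geq0}\ \sum_{0\leq n'\leq\ell}(1+n+n')^{-3/2}\leq Cp\sqrt{1+\ell}.\qedhere
\]
\end{proof}

\subsection{The leading term of the force}
In the rest of this section, $d=3$. Set $G_s=0$ for $s\leq1$, and
\[
 G_s=\int_1^sg_u(X_{s-u}-X_s)\,\dd u\quad\text{for }s\geq1.
\]
We will need the constant
\[
 \mathcal I=\int_0^1\frac{z^2\,\dd z}{\sqrt{1-\mu^2z^2}}=\frac{\arcsin\mu-\mu\sqrt{1-\mu^2}}{2\mu^3}.
\]

\begin{lem}\label{lem:G}
For $p\geq2$ and $s,T\geq1$:
\begin{enumerate}
 \item[(a)] $\|G_s\|_p\leq C\sqrt{p\log(2+s)}$;
 \item[(b)] $\E|G_s|^2=\dfrac{2\kappa\mathcal I}{\pi\sigma^3}\log s+\mathrm O(1)$;
 \item[(c)] $\operatorname{Var}\bigl(\int_0^T|G_s|^2\,\dd s\bigr)\leq CT^2\log(2+T)$.
\end{enumerate}
\end{lem}
\begin{proof}
The process $t\mapsto\nabla P_{\sigma u-\kappa t}\Gamma(\beta_t)$ is a martingale on $[0,u]$. It ends at $g_u(\beta_u)$, and it starts at $0$ because $\Gamma$ is even. Integrating its It\^o representation over $u\in[1,s]$ gives
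\[
 G_s=\int_0^sH_t\,\dd\beta_t,\qquad H_t=\int_{\max\{t,1\}}^s\nabla^2P_{\sigma u-\kappa t}\Gamma(\beta_t)\,\dd u .
\]
Since $\sigma u-\kappa t\geq Du$, the bound \eqref{eq:heat} yields $|H_t|\leq C(1+t)^{-1/2}$. The quadratic variation is thus at most $C\log(2+s)$, and (a) follows.

For (b), let $1\leq t\leq s$. Extending the integral over $u$ to infinity changes $H_t$ by $\mathrm O(s^{-1/2})$. The Fourier transform of $\Gamma$ is $4\pi|\zeta|^{-2}$, so the resulting matrix is
\[
 \widetilde H_t=\frac1\sigma\int_{Dt}^\infty\nabla^2P_v\Gamma(\beta_t)\,\dd v
 =-\frac{4\pi}{\sigma}\int_{\R^3}\frac{\zeta\otimes\zeta}{|\zeta|^4}\,\e^{-Dt|\zeta|^2+\mathrm i\zeta\cdot\beta_t}\frac{\dd\zeta}{(2\pi)^3}.
\]
We compute its Hilbert--Schmidt norm using $\E\,\e^{\mathrm i\zeta\cdot\beta_t}=\e^{-\kappa t|\zeta|^2}$:
\begin{align*}
 \E|\widetilde H_t|^2
 &=\frac{16\pi^2}{\sigma^2(2\pi)^6}\iint\frac{(\zeta\cdot\zeta')^2}{|\zeta|^4|\zeta'|^4}\,\e^{-\sigma t(|\zeta|^2+|\zeta'|^2+2\mu\,\zeta\cdot\zeta')}\,\dd\zeta\,\dd\zeta'\\
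 &=\frac{2}{\pi^2\sigma^2}\int_{-1}^1z^2\int_0^\infty\!\!\int_0^\infty\e^{-\sigma t(r^2+r'^2+2\mu zrr')}\,\dd r\,\dd r'\,\dd z .
\end{align*}
In the second line, $z$ is the cosine of the angle between $\zeta$ and $\zeta'$. The inner integrals for $z$ and $-z$ add up to half of a Gaussian integral over $\R^2$, namely to $\pi/(2\sigma t\sqrt{1-\mu^2z^2})$. Hence $\E|\widetilde H_t|^2=\mathcal I/(\pi\sigma^3t)$, and
\[
 \E|G_s|^2=2\kappa\int_0^s\E|H_t|^2\,\dd t=2\kappa\int_1^s\Bigl(\frac{\mathcal I}{\pi\sigma^3t}+\mathrm O\bigl((ts)^{-1/2}\bigr)\Bigr)\dd t+\mathrm O(1).
\]
This proves (b).

For (c), let $\mathcal D_r$ denote the Malliavin derivative with respect to the increment of $X$ at time $r$. We have $\mathcal D_rG_s=0$ if $r>s$. If $r\leq s$, then
\[
 |\mathcal D_rG_s|\leq\int_{\max\{s-r,1\}}^\infty\sup|\nabla g_u|\,\dd u\leq C(1+s-r)^{-1/2}.
\]
By (a), the variable $U=\int_0^T|G_s|^2\,\dd s$ therefore satisfies $\|\mathcal D_rU\|_2\leq C\sqrt{T\log(2+T)}$. The Gaussian Poincar\'e inequality $\operatorname{Var}U\leq2\kappa\int_0^T\E|\mathcal D_rU|^2\,\dd r$ gives (c).
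\end{proof}

\subsection{The remainder and the quadratic variation}
\begin{lem}\label{lem:remainder}
For $s\geq0$ and $p\geq2$, one has $\|F_s-akG_s\|_p\leq Cp$.
\end{lem}
\begin{proof}
For $s\leq1$ this follows from Lemma~\ref{lem:apriori}. For $s>1$, by \eqref{eq:Fm}, it suffices to bound the integral of $g_u(\beta_u)$ against $m(\dd u)-k\,\dd u$ on $[1,s]$.

Split $[1,s]$ into the intervals $J_n=[n^2,(n+1)^2)\cap[1,s]$, which have length at most $3n$. Let $o_n$ be the oscillation of $\beta$ on $J_n$. By \eqref{eq:heat},
\[
 |g_u|\leq Cu^{-1},\qquad|\nabla g_u|\leq Cu^{-3/2},\qquad|\partial_ug_u|\leq Cu^{-2}.
\]
On $J_n$, the vector $g_u(\beta_u)$ thus differs from its value at $u=n^2$ by at most $Cn^{-3}(1+o_n)$. Since $m$ is positive, the contribution of $J_n$ is at most
\[
 Cn^{-2}\bigl|m(J_n)-k|J_n|\bigr|+Cn^{-3}(1+o_n)\bigl(m(J_n)+k|J_n|\bigr).
\]
The first term has $L^p$ norm at most $Cpn^{-4/3}$, by Lemma~\ref{lem:increment}. For the second, $\|o_n\|_{2p}\leq C\sqrt{pn}$, and $\|m(J_n)\|_{2p}\leq Cn\sqrt p$ by \eqref{eq:sum}. Its $L^p$ norm is therefore at most $Cpn^{-3/2}$. Both bounds are summable in $n$.
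\end{proof}

\begin{prop}\label{prop:force}
Let $T\geq1$, $\Lambda=\log(2+T)$ and $b=32\pi\mu\,\mathcal I\,a^4$. Then, for $p\geq2$,
\[
 \sup_{s\leq T}\|F_s\|_p\leq C\sqrt{p\Lambda},\qquad
 \Bigl\|\int_0^T|F_s|^2\,\dd s-b\,T\log T\Bigr\|_2\leq CT\sqrt\Lambda .
\]
\end{prop}
\begin{proof}
For $p\geq\Lambda$, the first bound follows from Lemma~\ref{lem:apriori}. For $p\leq\Lambda$, it follows from Lemmas~\ref{lem:G}(a) and~\ref{lem:remainder}. The same two lemmas with $p=4$ show that
\[
 \bigl\||F_s|^2-a^2k^2|G_s|^2\bigr\|_2\leq C\sqrt\Lambda\qquad\text{for }s\leq T.
\]
Since $k=4\pi\sigma a$, we have $a^2k^2\cdot2\kappa\mathcal I/(\pi\sigma^3)=b$. The second bound is then a consequence of Lemma~\ref{lem:G}(b) and (c).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Low density}
Assume first that $W\in C_c^\infty(B)$. Let $T\geq1$ be an integer. Set $\Lambda=\log(2+T)$ if $d=3$, and $\Lambda=1$ if $d\geq4$. For $\epsilon\in\{0,1\}$, Lemma~\ref{lem:identity} gives
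\begin{equation}\label{eq:split}
 \E\,\e^{-\rho(V_T-\epsilon R_T)}=\e^{-k\rho T}\,\E\,\e^{\mathcal N+\Theta},\qquad\mathcal N=-\rho M_T,\quad\Theta=\rho(\epsilon R_T-\psi_T).
\end{equation}
Half of the quadratic variation of $-\rho M$ at time $T$ is
\[
 \Sigma=\kappa\rho^2\int_0^T|F_s|^2\,\dd s .
\]

\begin{lem}\label{lem:exp}
There is $\delta_0>0$, depending only on $d,\kappa,D$, such that if $\rho^2T\Lambda\leq\delta_0$, then
\[
 \E\,\e^{\mathcal N-\Sigma}=1,\qquad\E\,\e^{4\mathcal N}\leq2,\qquad\E\,\e^{4\Theta}\leq2 .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:apriori} and Propositions~\ref{prop:finite} and~\ref{prop:force}, we have for all $p\geq1$
\[
 \|\Sigma\|_p\leq Cp\,\rho^2T\Lambda,\qquad\|\Theta\|_p\leq Cp\,\rho\sqrt T .
\]
If $\delta_0$ is small, expanding the exponentials gives $\E\,\e^{64\Sigma}\leq2$ and $\E\,\e^{4|\Theta|}\leq2$. Novikov's criterion gives the first claim. The second follows from the Cauchy--Schwarz inequality:
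\[
 \bigl(\E\,\e^{4\mathcal N}\bigr)^2\leq\E\,\e^{8\mathcal N-64\Sigma}\;\E\,\e^{64\Sigma}\leq2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
\emph{Dimension three.} Take $T=\lceil\delta\rho^{-2}/\log(1/\rho)\rceil$ with $\delta=\delta_0/4$. For small $\rho$ we have $\rho^2T\Lambda\leq\delta_0$, and
\[
 \log T=2\log\tfrac1\rho+\mathrm O\bigl(\log\log\tfrac1\rho\bigr).
\]
Let $\overline\Sigma=\kappa b\rho^2T\log T$, which is nonnegative and bounded. By Proposition~\ref{prop:force} and the bound on $\Theta$,
\[
 \|\Sigma+\Theta-\overline\Sigma\|_2\leq C\rho^2T\sqrt\Lambda+C\rho\sqrt T\leq C\Lambda^{-1/2}.
\]
We use Lemma~\ref{lem:exp} and the inequality $|\e^x-\e^{x'}|\leq|x-x'|(\e^x+\e^{x'})$ to obtain
\begin{align*}
 \bigl|\E\,\e^{\mathcal N+\Theta}-\e^{\overline\Sigma}\bigr|
 &=\bigl|\E\bigl[\e^{\mathcal N-\Sigma}(\e^{\Sigma+\Theta}-\e^{\overline\Sigma})\bigr]\bigr|\\
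 &\leq\|\Sigma+\Theta-\overline\Sigma\|_2\,\bigl\|\e^{\mathcal N+\Theta}+\e^{\mathcal N+\overline\Sigma}\bigr\|_2\leq C\Lambda^{-1/2}.
\end{align*}
Taking logarithms in \eqref{eq:split} and dividing by $T$, we find for both values of $\epsilon$
\begin{equation}\label{eq:finiteT}
 -\frac1T\log\E\,\e^{-\rho(V_T-\epsilon R_T)}=k\rho-2\kappa b\,\rho^2\log\frac1\rho+\mathrm O\Bigl(\rho^2\sqrt{\log\tfrac1\rho}\Bigr).
\end{equation}
Neither $T$, nor $R_T$, nor the implicit constant depends on $W$. By Lemma~\ref{lem:approx} and dominated convergence, \eqref{eq:finiteT} therefore extends to all $W$ allowed in Section~\ref{sec:setting}. Proposition~\ref{prop:finite} shows that $\lambda(\rho)$ has the same expansion. The coefficient is the announced one, because
\[
 2\kappa b=64\pi\sigma\mu^2\,\mathcal I\,a^4=32\pi\sigma\Bigl(\frac{\arcsin\mu}{\mu}-\sqrt{1-\mu^2}\Bigr)a^4 .
\]

\emph{Higher dimensions.} Take $T=\lceil\delta_0\rho^{-2}/2\rceil$ with $\rho$ small. By \eqref{eq:split} and Lemma~\ref{lem:exp},
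\[
 \E\,\e^{-\rho(V_T-R_T)}\leq2\e^{-k\rho T}.
\]
This bound extends to all $W$ as before, and it gives $\lambda(\rho)\geq k\rho-C\rho^2$. For $\rho$ bounded away from zero, the same inequality holds with a larger $C$ because $\lambda\geq0$.

Finally, Lemmas~\ref{lem:identity} and~\ref{lem:apriori} give $\E V_T\leq kT+C\sqrt T$ in every dimension, first for smooth $W$ and then for all $W$. Jensen's inequality yields $\lambda(\rho)\leq k\rho$.
\end{proof}

\subsection{High density}
For the lower bound we convert the kinetic energy of the particle into a soft repulsive potential, an idea that goes back to Dyson \cite{Dyson}. Each trap is then made to feel this potential only when no other trap is close to the particle.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $\ell=\min\{1,\rho^{-1/3}\}$.

\emph{Upper bound.} For $\rho\leq1$, use $\lambda(\rho)\leq k\rho=\sigma c_d\rho$. For $\rho\geq1$ we follow \cite{BB2}. The event $\{\sup_{s\leq t}|X_s|\leq\ell\}$ has probability at least $c\,\e^{-Ct/\ell^2}$. On this event, $V_t$ is at most the mean volume of the sausage of radius $1+\ell$ around $Y$. By Spitzer's theorem \cite{Spitzer}, this volume is $Dc_d(1+\ell)^{d-2}t+\mathrm o(t)$. Hence
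\[
 \lambda(\rho)\leq Dc_d(1+\ell)^{d-2}\rho+C\ell^{-2}\leq Dc_d\rho+C\rho^{2/3}.
\]

\emph{Lower bound.} Let $\Phi$ be a normalized function for which \eqref{eq:form} is finite. It vanishes wherever $|y_i-x|<1$ for some $i$. Let $n$ be the number of indices $i$ with $|y_i-x|<1+\ell$.

Fix $y_1,\dots,y_N$. If $x$ is a point with $n\geq1$, then the ball $B(x,3\ell)$ contains a ball of radius $\ell$ on which $\Phi$ vanishes. Poincar\'e's inequality gives
\[
 \int_{B(x,3\ell)}\Phi^2\leq C\ell^2\int_{B(x,3\ell)}|\nabla_x\Phi|^2 .
\]
Sum this over a maximal $\ell$-separated set of such points. The corresponding balls cover $\{n\geq1\}$ and have bounded overlap. After integrating in the $y_i$, we obtain a constant $\gamma=\gamma(d,\kappa)>0$ such that
\begin{equation}\label{eq:dyson}
 \kappa\int|\nabla_x\Phi|^2\geq2\gamma\ell^{-2}\int_{\{n\geq1\}}\Phi^2 .
\end{equation}

Let $U=\gamma\ell^{-2}\one_{\{1<|z|<1+\ell\}}$. Let $\mathcal A_i$ be the set where $|y_j-x|\geq1+\ell$ for all $j\neq i$. This set is defined without reference to $y_i$, and it contains $\{n=0\}$. Moreover,
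\[
 \sum_i\one_{\mathcal A_i}U(y_i-x)\leq\gamma\ell^{-2}\one_{\{n\geq1\}}.
\]
Set $w=\int_{\{n=0\}}\Phi^2\in[0,1]$. By \eqref{eq:dyson}, the energy of $\Phi$ is at least
\[
 \gamma\ell^{-2}(1-w)+\sum_{i=1}^N\int D|\nabla_{y_i}\Phi|^2+\one_{\mathcal A_i}U(y_i-x)\Phi^2 .
\]
In the $i$-th integral, freeze all variables except $y_i$. Apply Lemma~\ref{lem:onebody} with the potential $U$ on $\mathcal A_i$, and with the zero potential on its complement. The energy is then at least
\[
 \gamma\ell^{-2}(1-w)+\frac N{L^d}\bigl(Dc_d+c\ell w-\mathrm o(1)\bigr),
\]
where $\mathrm o(1)\to0$ as $L\to\infty$, uniformly in $\Phi$. Theorem~\ref{thm:identity} now gives
\[
 \lambda(\rho)\geq Dc_d\rho+\min\{\gamma\ell^{-2},c\ell\rho\},
\]
which is the claim.
\end{proof}

\appendix
\section{A priori bounds for a single trap}\label{app:apriori}
\begin{lem}\label{lem:approx}
There are functions $W_j\in C_c^\infty(B)$ with $0\leq W_j\uparrow W$. For any such sequence, the quantities $V_t$, $k$ and $E(N,L)$ associated with $W_j$ increase to those associated with $W$.
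\end{lem}
\begin{proof}
The sequence exists because $W$ is lower semicontinuous, and the claim for $V_t$ is monotone convergence. For $k$ and $E(N,L)$, take minimizers for $W_j$ and extract a limit, weakly for the gradients and strongly in $L^2_{\mathrm{loc}}$. For each fixed $i$, the energy of this limit with potential $W_i$ is at most the limit of the minimal energies. It remains to let $i\to\infty$.
\end{proof}

\begin{lem}\label{lem:xi}
The variable $\xi(I)$ depends only on the increments of $X$ over $I$, and satisfies $\xi(I)\geq|B|$ and $\|\xi(I)\|_p\leq C\sqrt p$ for $p\geq1$. If the intervals $I_n$ have disjoint interiors and $w_n\geq0$, then
\begin{equation}\label{eq:sum}
 \Bigl\|\sum_nw_n\xi(I_n)\Bigr\|_p\leq C\sum_nw_n+C\sqrt p\,\Bigl(\sum_nw_n^2\Bigr)^{1/2}.
\end{equation}
For any two intervals $I,I'$ of length at most one,
\begin{equation}\label{eq:overlap}
 \Q\bigl(Z\text{ visits }\overline B\text{ during }I\text{ and during }I'\bigr)\leq\frac{C\,\xi(I)\,\xi(I')}{(1+\operatorname{dist}(I,I'))^{d/2}}.
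\end{equation}
\end{lem}
\begin{proof}
The variable $\xi(I)$ is the volume of $\bigcup_{s\in I}\overline B(X_s-Y_s,1)$, averaged over $Y$. This proves the first two assertions.

Consider the successive times at which $X-Y$ reaches distance one from its position at the previous such time. If $n$ of them fall in $I$, the union above is covered by $n+1$ balls of radius two. The gaps between these times are independent, with Laplace transform at $\theta$ at most $2d\,\e^{-c\sqrt\theta}$. Hence $\mathbb P(n\geq j)\leq\e^\theta(2d)^j\e^{-cj\sqrt\theta}$. The choice $\sqrt\theta=cj/2$ shows that $n$ has a Gaussian tail. Jensen's inequality gives the moment bound, and \eqref{eq:sum} is the usual estimate for sums of independent sub-Gaussian variables.

Let $t=\operatorname{dist}(I,I')$, with $I$ before $I'$. If $t\leq1$, bound the left-hand side of \eqref{eq:overlap} by $\xi(I)$. If $t>1$, apply the Markov property of $Y$ at the end of $I$. From any position, the probability of a visit during $I'$ is at most $(4\pi Dt)^{-d/2}\xi(I')$.
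\end{proof}

The first part of the last lemma is a standard fact about small holes, see for instance \cite{RT}.

\begin{lem}\label{lem:onebody}
Let $U\geq0$ be bounded with compact support, and set
\[
 k_U=\inf\Bigl\{\int D|\nabla\varphi|^2+U(1-\varphi)^2:\ \varphi\in\dot H^1(\R^d),\ \varphi=1\text{ on }B\Bigr\}.
\]
As $L\to\infty$, uniformly over $u\in H^1(\T_L)$ vanishing on $B$,
\[
 \int D|\nabla u|^2+Uu^2\geq\bigl(k_U-\mathrm o(1)\bigr)L^{-d}\int u^2 .
\]
Moreover $k_0=Dc_d$. If $U=\gamma\ell^{-2}\one_{\{1<|z|<1+\ell\}}$ with $0<\ell\leq1$, then $k_U\geq Dc_d+c\ell$, where $c>0$ depends only on $d$, $D$ and $\gamma$.
\end{lem}
\begin{proof}
Consider a sequence $u_L$ with $\int u_L^2=L^d$ and bounded energy, and let $\bar u_L$ be the mean of $u_L$. Poincar\'e's inequality gives $\int(u_L-\bar u_L)^2\leq CL^2$ along the sequence. After changing signs, we may thus assume that $\bar u_L\to1$. By Sobolev's inequality, $\bar u_L-u_L$ is bounded in $L^{2d/(d-2)}(\T_L)$. A subsequence converges weakly in $H^1_{\mathrm{loc}}$ to a function $\varphi$ that is admissible for $k_U$. The first claim follows by lower semicontinuity.

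Outside $B$, write an admissible $\varphi$ as $\Gamma+v$, with $v=0$ on $\partial B$. Since $\Gamma$ is harmonic there,
\[
 \int|\nabla\varphi|^2=c_d+\int_{B^c}|\nabla v|^2 ,
\]
and in particular $k_0=Dc_d$. Let $\mathcal S=\{1<|z|<1+\ell\}$. We have $1-\Gamma=(1-\varphi)+v$, and Poincar\'e's inequality along rays gives
\[
 c\ell^3\leq\int_{\mathcal S}(1-\Gamma)^2\leq2\int_{\mathcal S}(1-\varphi)^2+C\ell^2\int_{\mathcal S}|\nabla v|^2 .
\]
Dividing by $\ell^2$ proves the last claim.
\end{proof}

\section{Proofs of Theorem~\ref{thm:identity} and Proposition~\ref{prop:finite}}\label{app:ground}
Fix an integer $T\geq1$. For $0\leq m<T$, set
\[
 \xi_m=\xi([m,m+1]),\qquad\theta_m=T^{1/4}\bigl((1+m)^{-3/4}+(T-m)^{-3/4}\bigr).
\]
Then $\sum_m\theta_m\leq8\sqrt T$. With the constant $C_0$ of Lemma~\ref{lem:norm} below, define
\[
 R_T=\sum_{m=0}^{T-1}\min\{\xi_m,\,C_0\theta_m\xi_m^2\}.
\]
Lemma~\ref{lem:xi} gives $\|R_T\|_p\leq Cp\sqrt T$. The terms of the sum are independent, and $\e^x\leq1+x\e^x$. For every $q>0$ we therefore have
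\begin{equation}\label{eq:Rexp}
 \E\,\e^{qR_T}\leq\prod_m\Bigl(1+qC_0\theta_m\,\E\bigl[\xi_m^2\e^{q\xi_m}\bigr]\Bigr)\leq\e^{C_q\sqrt T},
\end{equation}
where $C_q$ does not depend on $T$.

Assume that $W\in C_c^\infty(B)$, and fix a continuous path $X$. On the torus, $A$ is defined with the periodized potential, and $\Q_L$ denotes the analogue of $\Q$ with $y\in\T_L$. Consider the operator on $L^2(\T_L)$ given by
\[
 \mathcal K_Xf(y)=\E_Y\bigl[\e^{-A_T}f(y+Y_T)\bigr].
\]

\begin{lem}\label{lem:norm}
For a suitable constant $C_0=C_0(d,D)$,
\[
 \liminf_{L\to\infty}L^d\bigl(1-\|\mathcal K_X\|\bigr)\geq V_T-R_T .
\]
\end{lem}
\begin{proof}
\textbf{Step 1: Removal of the intervals with large absorption.}
Let $\mathcal M=\{m:C_0\theta_m\xi_m\leq1\}$. Switch the potential off during $[m,m+1]$ for every $m\notin\mathcal M$. Denote the resulting objects by $A'$, $V'$ and $\mathcal K'$, and set $V'_L=\Q_L[1-\e^{-A'_T}]$. Then
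\[
 \|\mathcal K_X\|\leq\|\mathcal K'\|,\qquad V'\geq V_T-\sum_{m\notin\mathcal M}\xi_m .
\]
The subadditivity of $x\mapsto1-\e^{-x}$ gives $V'_L\leq V'$. Keeping only the central copy of $W$ shows that $V'_L\to V'$.

Set $\delta=1-\|\mathcal K'\|$. Testing with constant functions gives $\delta\leq V'/L^d$. The operator $\mathcal K'$ is compact and has a nonnegative kernel, so there are unit vectors $f,g\geq0$ with $\langle f,\mathcal K'g\rangle=1-\delta$. Thus
\begin{equation}\label{eq:delta}
 \delta=\mathcal E+\Q_L\bigl[f(y)\,g(y+Y_T)\,(1-\e^{-A'_T})\bigr],\qquad\mathcal E=1-\langle f,P_{DT}g\rangle .
\end{equation}
Both terms are nonnegative, so $\mathcal E\leq V'/L^d$.

\textbf{Step 2: Comparison with constants.}
In an orthonormal Fourier basis,
\[
 \mathcal E\geq c\sum_\zeta\min\{1,T|\zeta|^2\}\bigl(|\hat f(\zeta)|^2+|\hat g(\zeta)|^2\bigr).
\]
Let $\alpha,\alpha'\in[0,L^{-d/2}]$ be the means of $f$ and $g$, and assume that $L^2\geq T$. Then $\|f-\alpha\|_{L^2}^2\leq CL^2\mathcal E\to0$, so $L^{d/2}\alpha\to1$. Likewise $L^{d/2}\alpha'\to1$.

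Split $f-\alpha=f_1+f_2$ into the frequencies above and below $T^{-1/2}$. Sobolev's inequality, whose constant on $\T_L$ does not depend on $L$, gives
\[
 \|f_1\|_{L^2}\leq C\sqrt{\mathcal E},\qquad\|f_2\|_{L^{2d/(d-2)}}\leq C\sqrt{\mathcal E/T}.
\]
Consequently, for any $u\geq0$,
\begin{equation}\label{eq:dual}
 \int u\,|f-\alpha|\leq C\sqrt{\mathcal E}\;[u],\qquad[u]:=\|u\|_{L^2}+T^{-1/2}\|u\|_{L^{2d/(d+2)}}.
\end{equation}
The same holds for $g-\alpha'$. Since $f$ and $g$ are nonnegative, we also have
\[
 f(y)g(y')\geq\alpha\alpha'-\alpha'|f(y)-\alpha|-\alpha|g(y')-\alpha'|.
\]
Let $u$ and $\tilde u$ be the densities of $y$ and of $y+Y_T$ under the measure $(1-\e^{-A'_T})\Q_L$. Inserting the last inequality in \eqref{eq:delta} and using \eqref{eq:dual}, we get
\begin{equation}\label{eq:delta2}
\begin{aligned}
 \delta&\geq\alpha\alpha'V'_L+\mathcal E-CL^{-d/2}\sqrt{\mathcal E}\,([u]+[\tilde u])\\
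 &\geq\alpha\alpha'V'_L-CL^{-d}\bigl([u]^2+[\tilde u]^2\bigr).
\end{aligned}
\end{equation}

\textbf{Step 3: Bounds on the two densities.}
Let $v_m(z)$ be the probability that a trap located at $z$ at time $m$ comes within distance one of $X$ during $[m,m+1]$. Then $0\leq v_m\leq1$, $\int v_m\leq\xi_m$ and $u\leq\sum_{m\in\mathcal M}P_{Dm}v_m$.

For $1\leq m\leq T\leq L^2$, the heat kernel of $\T_L$ at time $Dm$ has $L^2$ norm at most $Cm^{-d/4}$ and $L^{2d/(d+2)}$ norm at most $Cm^{-(d-2)/4}$. Hence $[P_{Dm}v_m]\leq C\xi_m(1+m)^{-3/4}$. This bound also holds for $m=0$, because $v_0\leq1$ and $\xi_0\geq|B|$. By the Cauchy--Schwarz inequality,
\[
 [u]^2\leq CT^{1/4}\sum_{m\in\mathcal M}(1+m)^{-3/4}\xi_m^2 .
\]
Time reversal gives the same bound for $\tilde u$, with $T-m$ in place of $1+m$. Therefore \eqref{eq:delta2} yields
\[
 \liminf_{L\to\infty}L^d\delta\geq V'-C\sum_{m\in\mathcal M}\theta_m\xi_m^2 ,
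\]
where $C$ depends only on $d$ and $D$, and not on $\mathcal M$. We take $C_0$ equal to this constant. The right-hand side is then at least $V_T-R_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity} and Proposition~\ref{prop:finite}]
Let $e^-$ and $e^+$ be the lower and upper limits of $E(N,L)$ as $L\to\infty$ with $N/L^d\to\rho$. Suppose first that $W$ is smooth, and let $\mathcal H$ be the operator associated with \eqref{eq:form}. The Feynman--Kac formula reads
\[
 (\e^{-T\mathcal H}\Phi)(x,\cdot)=\E\bigl[\mathcal K_{x+X}^{\otimes N}\,\Phi(x+X_T,\cdot)\bigr].
\]
The norm of $\mathcal K_{x+X}$ does not depend on $x$, so Minkowski's inequality bounds $\|\e^{-T\mathcal H}\|$ from above. Testing with a constant function bounds it from below. Together,
\begin{equation}\label{eq:FK}
 \E\bigl[(1-V_T/L^d)_+^N\bigr]\leq\e^{-TE(N,L)}\leq\E\,\|\mathcal K_X\|^N .
\end{equation}
Let $L\to\infty$. We use dominated convergence on the left. On the right we use Lemma~\ref{lem:norm} and Fatou's lemma, which applies because $\|\mathcal K_X\|\leq1$. This gives
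\begin{equation}\label{eq:sandwich}
 -\frac1T\log\E\,\e^{-\rho(V_T-R_T)}\leq e^-\leq e^+\leq s_T:=-\frac1T\log S(T).
\end{equation}

These inequalities extend to general $W$ by Lemma~\ref{lem:approx}. Indeed, the first inequality of \eqref{eq:FK} passes to the limit along $W_j$, which gives $e^+\leq s_T$. For the lower bound on $e^-$, we use that the energy for $W$ dominates the energy for $W_j$, and then let $j\to\infty$ by dominated convergence and \eqref{eq:Rexp}.

Finally, let $r>1$. Since $V_T\geq0$, H\"older's inequality and \eqref{eq:Rexp} give
\[
 \E\,\e^{-\rho(V_T-R_T)}\leq S(T)^{1/r}\,\e^{C'\sqrt T},
\]
where $C'$ depends on $r$ and $\rho$ but not on $T$. By \eqref{eq:sandwich},
\[
 \frac{s_T}{r}-\frac{C'}{\sqrt T}\leq e^-\leq e^+\leq s_T .
\]
Let $T\to\infty$ and then $r\to1$. We find that $s_T$ converges along the integers, and that its limit equals both $e^-$ and $e^+$. Since $S$ is non-increasing, the limit \eqref{eq:lambda} exists and has the same value. This proves Theorem~\ref{thm:identity}, and \eqref{eq:sandwich} becomes Proposition~\ref{prop:finite}.
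\end{proof}

\end{document}
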